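\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}}
\def\cN{{\cal N}}
\def\cV{{\cal V}}
\def\cR{{\cal R}}
\def\av#1{\langle #1\rangle}

\begin{document}

\begin{titlepage}
\begin{flushright}
{\sf Claude. Autonomous unpublished manuscript}
\end{flushright}
\vfill
\begin{center}
{\large\bf Vacuum Stability and Gaugino Masses at the Observable Wall}
\end{center}
\vfill
\begin{abstract}
We study soft supersymmetry breaking terms in Ho\v{r}ava--Witten theory,
to all orders in the warping of the five--dimensional theory and for an
arbitrary superpotential. When the bulk moduli break supersymmetry, the
absence of tachyons alone can force the observable gaugino mass to be of
the order of the gravitino mass. For one K\"ahler modulus and any number
of five--branes we find the best possible lower bound. It is nonzero
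precisely when the Calabi--Yau volume is largest at the observable wall
and Newton's constant is less than $3/2$ times its minimal value. At the
critical radius every stable Minkowski vacuum approaches
$m_{1/2}=\frac{\sqrt3}{2}m_{3/2}$ and $m_0=\frac12 m_{3/2}$. The
first--order effective action gives no such bound. For several K\"ahler
moduli, on backgrounds of constant Calabi--Yau shape, the sign of one
number formed from the intersection numbers decides whether the same
limit of the gaugino mass is enforced.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

Among the attractions of the heterotic M--theory of Ho\v{r}ava and Witten
\cite{HW}, two concern scales. The length of the eleventh dimension can be
chosen to reconcile Newton's constant with grand unification \cite{W}. The
same choice seems to cure the small gaugino masses of the weakly coupled
string. Nilles, Olechowski and Yamaguchi \cite{NOY} examined gaugino
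condensation at the hidden wall \cite{H} and found
\be
m_{1/2}\sim\epsilon\, m_{3/2}\,,\qquad
\epsilon=\frac{\alpha\Re T}{\Re S}\,.
\label{eq:NOY}
\ee
The expansion parameter $\epsilon$ reaches one at the critical radius,
where the Calabi--Yau volume at the hidden wall vanishes. The fit of the
scales puts us near that point, and they concluded that
$m_{1/2}\sim m_0\sim m_{3/2}$.

This argument has two gaps. It is first order in $\epsilon$ but is used at
$\epsilon\sim1$. It also takes the direction of the goldstino from a
potential that does not fix the radius. Whatever does fix the radius
changes the auxiliary fields, and their contributions to $m_{1/2}$ could
then cancel. The later calculations of soft terms known to us
\cite{LOW,CKM,Mu,ADO} also use the first--order action, and they either
leave the goldstino direction free or choose a particular superpotential.

In this paper we close both gaps within the five--dimensional theory. Let
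$G_{\rm min}$ be the smallest value of Newton's constant compatible with
the data at the observable wall, and put
\be
q=1-\frac{G_{\rm min}}{G_N}\,.
\ee
Without five--branes $q=r^{4/3}$, where $r$ is the ratio of the hidden to
the observable Calabi--Yau volume. Suppose that supersymmetry is broken by
the dilaton, one K\"ahler modulus and any number of five--brane moduli,
and that the volume decreases away from the observable wall. We show that
for $q<1/3$ every locally stable Minkowski vacuum obeys
\be
\frac34\left(1-\sqrt{3q}\right)\;\le\;
\frac{|m_{1/2}|^2}{m_{3/2}^2}\;\le\;\frac34\left(1+3q\right),
\label{eq:main}
\ee
{\bf whatever the superpotential}. We determine the optimal lower bound
for all $q$, include de Sitter vacua, and extend the analysis to several
K\"ahler moduli.

Two known ingredients enter. One is the warped background
\cite{LOSW,CK}, whose exact K\"ahler potential for one K\"ahler modulus
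was obtained by Paccetti Correia, Schmidt and Tavartkiladze
\cite{CST,CS}. The other is the condition on the mass of the scalar
partners of the goldstino, due to G\'omez-Reino and Scrucca \cite{GS} and
developed by Covi et al.\ \cite{Covi}. The idea that this condition
restricts the goldstino direction, and with it the soft terms, is already
in \cite{GS}. It has been applied to unwarped heterotic models in
\cite{GS,Covi,AS,FS,Ra}. The warped K\"ahler potential was used in
\cite{CS2} to construct de Sitter vacua with the help of bundle moduli.
To our knowledge, a lower bound on the gaugino mass has not been obtained
from either line of work. We shall see that neither ingredient gives one
without the other.

In chapter 2 we collect the effective action and relate $q$ to Newton's
constant. Chapter 3 recalls the stability condition and puts it in a form
suited to the warped theory. Chapter 4 contains the bound on the gaugino
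mass, first compared with weak coupling, then derived at strong coupling
and shown to be optimal. Chapter 5 treats several K\"ahler moduli. We
summarize and list open questions in chapter 6.

\section{Scales and the effective action}

We work with the two--derivative five--dimensional theory of \cite{LOSW},
reduced on its domain wall. ``Exact'' will mean to all orders in
$\epsilon$ within that theory. Massive Calabi--Yau modes and
higher--derivative terms are neglected. Soft terms are tree--level values
at the compactification scale, in units of the reduced Planck mass.

\subsection{Next to leading order}

With the charged matter set to zero, the action of \cite{NOY} is given by
\be
K=-\log(S+S^*)-3\log(T+T^*)\,,\qquad f_{6,8}=S\pm\alpha T\,.
\label{eq:NLO}
\ee
The real parts of $f_6$ and $f_8$ measure the Calabi--Yau volumes at the
observable and hidden walls, so that $r=(1-\epsilon)/(1+\epsilon)$.

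\subsection{All orders in the warping}

The superspace form of the five--dimensional action \cite{CST,CS} gives
\be
K=-3\log\Omega\,,\qquad
\Omega=\int dy\; x(y)^{1/3}\,\cN(\partial_yY)^{1/3}\,,\qquad
\partial_yx=-\beta_i\,\partial_yY^i\,;
\label{eq:superspace}
\ee
see eqs.\ (2.11) and (2.18) of \cite{CS}. Here $\cN$ is the cubic
intersection form, $x$ is proportional to the Calabi--Yau volume, and
$\beta_i$ is the four--form flux. The function $Y^i(y)$ is the integral of
the superfield $V_y^i$ of \cite{CS}. It runs from $0$ at the observable
wall to $T^i+T^{i*}$ at the hidden wall. Eliminating the heavy vector
multiplets amounts to extremizing $\Omega$ over $Y^i(y)$ with fixed end
points.

For one K\"ahler modulus there is nothing to extremize, and
$\Omega=\int x^{1/3}dY$. Let $a=0$ label the observable wall,
$a=1,\dots,n$ the five--branes in order, and $a=h$ the hidden wall. The
slope $-dx/dY$ equals $\beta_a$ on the segment following brane $a$. Since
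five--branes have positive tension,
\be
\beta_0<\beta_1<\dots<\beta_n\,.
\ee
We take these slopes to be nonzero. The value of $x$ at brane $a$ is
$x_a=S_a+S_a^*>0$. The chiral fields $S_a$ are independent linear
combinations of $S$, $T$ and the five--brane moduli. Integration gives the
result of \cite{CST},
\be
\Omega=\frac34\sum_ac_a\,x_a^{4/3}\,,\qquad
c_0=\frac1{\beta_0}\,,\quad
c_a=\frac1{\beta_a}-\frac1{\beta_{a-1}}\,,\quad
c_h=-\frac1{\beta_n}\,.
\label{eq:Omega}
\ee
The gauge kinetic functions at the two walls are $S_0$ and $S_h$.

Unless stated otherwise we assume $\beta_0>0$, as in the standard
embedding. The volume then decreases towards the hidden wall, $c_0$ is
positive, and all other $c_a$ are negative.

We also assume that $D$--terms play no role and that only the bulk and
five--brane moduli have nonzero auxiliary fields. This is the setting of
\cite{NOY}, where the hidden sector is a pure gauge theory. Further fields
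with vanishing auxiliary components change nothing below if they enter $K$
quadratically or through a separate summand. We return to this assumption
in section 4.5.

\subsection{Critical radius}

The variable $Y$ is proportional to proper distance in the
five--dimensional Einstein frame, and the four--dimensional metric is
warped by the factor $(x/x_0)^{1/3}$ \cite{LOSW}. Hence
$G_N^{-1}\propto x_0^{-1/3}\Omega$. Let us keep fixed the data at the
observable wall, namely the unification scale, $\alpha_{GUT}$ and
$\beta_0$. By (\ref{eq:Omega}) the supremum of $\Omega$ is then
$\frac34c_0x_0^{4/3}$. It is approached without five--branes at the
critical radius, $x_h\to0$. This is Witten's lower bound on Newton's
constant \cite{W} in the non--linear form found in \cite{CK}. We obtain
\be
q=1-\frac{G_{\rm min}}{G_N}
=\sum_{a\ne0}\frac{|c_a|}{c_0}\left(\frac{x_a}{x_0}\right)^{4/3},
\qquad 0<q<1\,.
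\label{eq:q}
\ee
Weak coupling is $q\to1$ and the critical radius is $q\to0$. The bounds
will depend on the five--branes and on the hidden wall only through $q$.

\section{Stability of the vacuum}

\subsection{A necessary condition}

Let $G=K+\log|W|^2$, with $W\neq0$ at the vacuum. The auxiliary fields
$F^i$ have squared length
\be
|F|^2=K_{i\bar\jmath}F^i\bar F^{\bar\jmath}=3m_{3/2}^2+V\,.
\ee
The stationarity condition and the mass matrix are
(eqs.\ (2.4)--(2.6) of \cite{Covi})
\begin{align}
0&=e^G\left(G_i+G^k\nabla_iG_k\right)+G_iV\,,\label{eq:stat}\\
V_{i\bar\jmath}&=e^G\left(G_{i\bar\jmath}+\nabla_iG_k\nabla_{\bar\jmath}G^k
-R_{i\bar\jmath m\bar n}G^mG^{\bar n}\right)
+(G_{i\bar\jmath}-G_iG_{\bar\jmath})V\,,\label{eq:herm}\\
V_{ij}&=e^G\left(2\nabla_iG_j+G^k\nabla_i\nabla_jG_k\right)
+(\nabla_iG_j-G_iG_j)V\,,\label{eq:hol}
\end{align}
where $R_{i\bar\jmath m\bar n}=K_{i\bar\jmath m\bar n}
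-K_{im\bar k}K^{\bar kl}K_{l\bar\jmath\bar n}$. Projecting
(\ref{eq:herm}) on $F$ and using (\ref{eq:stat}) gives the average squared
mass of the two sgoldstinos,
\be
\tilde m^2=\frac{\sigma}{|F|^2}-\frac23V\,,\qquad
\sigma=\frac23|F|^4-R(F,\bar F,F,\bar F)\,.
\label{eq:sigma}
\ee
The lowest squared scalar mass is at most $\tilde m^2$. A vacuum with
$V\ge0$ and no tachyon, which we shall call stable, must therefore have
\cite{GS,Covi}
\be
\sigma\ge0\,.
\label{eq:necessary}
\ee

\subsection{The converse}

As noted in \cite{Covi}, any direction with $\sigma>0$ occurs in a stable
Minkowski vacuum for a suitable $W$. We need this to establish optimality,
so we give the argument.

At a given point $W$ can be chosen to give any values to $G$, $G_i$ and
the symmetric tensors $\nabla_iG_j$ and $\nabla_i\nabla_jG_k$. In an
orthonormal frame whose first axis is the given direction, take
\be
G_i=\sqrt3\,\delta_{i1}\,,\qquad
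\nabla_iG_j={\rm diag}(-1,M,\dots,M)\,,\qquad
\nabla_i\nabla_jG_1=-\frac2{\sqrt3}\nabla_iG_j\,.
\ee
Then $V=0$, eq.\ (\ref{eq:stat}) holds and $V_{ij}=0$. The $1\bar1$ entry
of (\ref{eq:herm}) is $\sigma/|F|^2>0$. The other diagonal entries grow as
$M^2$, while the off--diagonal entries do not depend on $M$. For large $M$
the mass matrix is thus positive definite.

Only the first three derivatives of $W$ were used. Exponentials of $-S_h$,
$-T$ and the five--brane moduli are local coordinates, so $W$ may be taken
to be a cubic polynomial in them. This is the form produced by flux,
condensates and membrane instantons. We do not claim that the required
coefficients arise for any particular gauge bundle.

\subsection{The curvature of the warped moduli space}

Let $\Omega$ be homogeneous of degree $4/3$ in the real parts
$x^I=\Phi^I+\Phi^{I*}$ of the chiral fields. We write $\Omega_k$ for its
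$k$th derivative, viewed as a multilinear form, and assume $\Omega_2$ is
invertible. Then
\be
|F|^2=\frac{3|\Omega_1(F)|^2}{\Omega^2}-\frac{3\,\Omega_2(F,\bar F)}{\Omega}\,.
\label{eq:norm}
\ee

To find $\sigma$ we add the compensator $\phi$ of conformal supergravity
and treat $\Psi=|\phi|^2\Omega$ as an indefinite K\"ahler potential. Its
curvature along a vector $(F^\phi,F)$ is
$\Psi_4-\Psi_3\Psi_2^{-1}\bar\Psi_3$. Since this is a tensor, we may
evaluate it at $\phi=1$ in K\"ahler normal coordinates $z$, where
\[
\Psi=|\phi|^2\left(1-\tfrac13|z|^2+\tfrac1{18}|z|^4
-\tfrac1{12}R(z,\bar z,z,\bar z)+\dots\right).
\]
One finds $\Psi_4=\frac13\sigma-\frac43|F^\phi|^2|F|^2$ and
$\Psi_3\Psi_2^{-1}\bar\Psi_3=-\frac43|F^\phi|^2|F|^2$. The curvature is
therefore $\Psi\sigma/3$, independently of $F^\phi$.

Now use the original coordinates with $F^\phi=0$. The covector $\Psi_3$
has components $\Omega_2(F,F)$ and $\Omega_3(F,F,\cdot)$. Homogeneity gives
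$\Omega_2^{-1}\Omega_1=3x$, $\Omega_1(3x)=4\Omega$ and
$\Omega_3(F,F,3x)=-2\Omega_2(F,F)$. Block inversion of $\Psi_2$, whose
Schur complement is $\Omega-4\Omega$, then yields
\be
\sigma=\frac3\Omega\Big[\Omega_4(F,F,\bar F,\bar F)
-\Omega_3(F,F,\cdot)\,\Omega_2^{-1}\,\Omega_3(\bar F,\bar F,\cdot)\Big]
+\frac{9|\Omega_2(F,F)|^2}{\Omega^2}\,.
\label{eq:master}
\ee

\section{Soft supersymmetry breaking terms}

The observable gaugino mass is $m_{1/2}=F^0/x_0$. It is convenient to
define
\be
u_a=\frac{F^a}{x_a}\,,\qquad
\nu=\frac{4|m_{1/2}|^2}{|F|^2}\,,\qquad \tau=\sqrt{3q}\,,
\ee
so that $|m_{1/2}|^2=\frac34\nu\,m_{3/2}^2$ in a Minkowski vacuum.

\subsection{Weak coupling case}

Consider first the action (\ref{eq:NLO}). With $u_S=F^S/(S+S^*)$ and
$u_T=F^T/(T+T^*)$,
\be
m_{1/2}=\frac{u_S+\epsilon u_T}{1+\epsilon}\,,\qquad
\sigma=4|u_S|^2\left(|u_T|^2-\tfrac13|u_S|^2\right).
\ee
The gaugino mass vanishes for $u_S=-\epsilon u_T$. In that direction
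$\sigma=4\epsilon^2(1-\epsilon^2/3)|u_T|^4$, which is positive for all
$0<\epsilon<1$. By section 3.2 there are stable vacua with $m_{1/2}=0$,
however close we are to the critical radius. So the first--order action
does not imply (\ref{eq:NOY}) once the superpotential is left open.

\subsection{Strong coupling case}

We now use (\ref{eq:Omega}). Let $w_a=\frac34c_ax_a^{4/3}/\Omega$.
Eqs.\ (\ref{eq:norm}) and (\ref{eq:master}) become
\be
|F|^2=\frac{16}3\Big|\sum_aw_au_a\Big|^2-\frac43\sum_aw_a|u_a|^2\,,\qquad
\sigma=\frac89\sum_aw_a|u_a|^4+\frac{16}9\Big|\sum_aw_au_a^2\Big|^2 .
\label{eq:weights}
\ee
By (\ref{eq:q}), $w_0=1/(1-q)$. The other $w_a$ are negative and add up to
$-q/(1-q)$. Let $\av{\cdot}$ denote the average over $a\ne0$ with weights
proportional to $|w_a|$. Then
\be
|F|^2=\frac{4N}{3(1-q)^2}\,,\qquad \sigma=\frac{8\Sigma}{9(1-q)^2}\,,
\ee
with
\begin{align}
N&=4\big|u_0-q\av u\big|^2-(1-q)\big(|u_0|^2-q\av{|u|^2}\big)\,,\\
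\Sigma&=(1-q)\big(|u_0|^4-q\av{|u|^4}\big)+2\big|u_0^2-q\av{u^2}\big|^2\,.
\end{align}

Suppose first that $m_{1/2}=u_0=0$. Since
$|\av{u^2}|^2\le\av{|u|^2}^2\le\av{|u|^4}$,
\be
\Sigma\le q(3q-1)\av{|u|^2}^2\,,
\label{eq:zero}
\ee
with equality when all $u_a$ with $a\ne0$ coincide. Without five--branes
this gives
\be
\frac{\sigma}{|F|^4}=\frac{(3q-1)(1-q)^2}{2q(1+3q)^2}\,.
\ee
For small $\epsilon$ the right hand side is $\frac49\epsilon^2$, in
agreement with section 4.1. But it changes sign at $q=1/3$. Beyond that
point a massless gaugino is accompanied by a tachyon.

Let therefore $q<1/3$ and $u_0\ne0$. A complex rescaling of $F$ changes
neither $\nu$ nor $\sigma/|F|^4$, so we may set $u_0=1$. Then
\be
\nu=\frac{3(1-q)^2}{N}\,,\qquad
\frac{\sigma}{|F|^4}=\frac{(1-q)^2\,\Sigma}{2N^2}\,.
\label{eq:nu}
\ee
All the other auxiliary fields can be traded for two real numbers,
\be
X=-\Re\av u\,,\qquad s=\av{|u|^2}\ \ge\ X^2\,.
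\ee
Indeed $|\av u|^2\le s$, and
$\Re\av{u^2}=2\av{(\Re u)^2}-s\ge2X^2-s$. Together with the inequalities
used for (\ref{eq:zero}), these give
\begin{align}
N&=3+q+8qX+4q^2|\av u|^2+q(1-q)s\nonumber\\
&\le\ \tilde N\equiv3+q+8qX+q(1+3q)s\,,\label{eq:Nt}\\
\Sigma&=3-q-4q\Re\av{u^2}+2q^2|\av{u^2}|^2-q(1-q)\av{|u|^4}\nonumber\\
&\le\ \tilde\Sigma\equiv3-q+4qs-8qX^2-q(1-3q)s^2\,.\label{eq:St}
\end{align}
Both are equalities if $u_a=-X+i\sqrt{s-X^2}$ for every $a\ne0$.

Next we complete the square. With
\be
s_0=\frac2{1-3q}\,,\qquad N_0=\frac{3(1-q)^2}{1-3q}\,,
\ee
we have
\begin{align}
\tilde\Sigma&=N_0-8qX^2-q(1-3q)(s-s_0)^2\,,\\
\tilde N&=N_0+8qX+q(1+3q)(s-s_0)\,.
\end{align}
Stability thus confines $(X,s)$ to an ellipse, on which $\tilde N$ is
linear. Because $8q+q(1+3q)^2/(1-3q)=\tau^2N_0$, the Cauchy--Schwarz
inequality gives
\be
(\tilde N-N_0)^2\le\tau^2N_0\,(N_0-\tilde\Sigma)\,.
\label{eq:CS}
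\ee
If $\nu\le1-\tau^2$, then $\tilde N\ge N\ge N_0$, and we may replace
$\tilde N$ by $N$ and $\tilde\Sigma$ by $\Sigma$ in (\ref{eq:CS}). Using
(\ref{eq:nu}) we arrive at
\be
\frac{\sigma}{|F|^4}\le\frac{\tau^2-(1-\nu)^2}{6\tau^2}
\qquad\mbox{for}\quad\nu\le1-\tau^2\,.
\label{eq:key}
\ee
By continuity this includes $\nu=0$. Since $1-\tau<1-\tau^2$, any
direction with $\nu<1-\tau$ has $\sigma<0$, and is excluded by
(\ref{eq:necessary}).

An upper bound follows without stability. From $|\av u|^2\ge X^2$ and
$s\ge X^2$,
\be
N\ge3+q+8qX+q(1+3q)X^2\ge\frac{3(1-q)^2}{1+3q}\,,
\label{eq:upper}
\ee
so that $\nu\le1+3q$. We conclude that every stable vacuum with $V\ge0$
and $q<1/3$ satisfies
\be
\frac{1-\sqrt{3q}}4\,\big(3m_{3/2}^2+V\big)\;\le\;|m_{1/2}|^2\;\le\;
\frac{1+3q}4\,\big(3m_{3/2}^2+V\big)\,.
\label{eq:window}
\ee
For $V=0$ this is (\ref{eq:main}).

The instability behind the lower bound is not a marginal one. By
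(\ref{eq:sigma}) and (\ref{eq:key}), a Minkowski stationary point with
$m_{1/2}=0$ has a scalar of squared mass at most
$-m_{3/2}^2(1-3q)/(6q)$.

We can also test the direction $F^S=0$ found at leading order in
\cite{NOY}. Without five--branes it has $u_h=-u_0/r$. With $u_0=1$ and
$z=r^{-2/3}$,
\be
\Sigma=-z^{-2}(z-1)^2\,(z^4+2z^3+2z+1)<0\,.
\ee
Pure modulus domination is thus unstable at every nonzero warping.

\subsection{The optimal bound}

By (\ref{eq:Nt}), (\ref{eq:St}) and their equality case, the smallest
allowed $\nu$ is found by maximizing $\tilde N$ on the convex set
$\tilde\Sigma\ge0$, $s\ge X^2$. On the full ellipse the maximum is
$N_0(1+\tau)$, attained at
\be
X=\frac1\tau\,,\qquad s=\frac{1+\tau}{\tau(1-\tau)}\,.
\ee
This point obeys $s\ge X^2$ precisely when $\tau\ge\sqrt2-1$. For smaller
$\tau$, convexity puts the maximum on the parabola $s=X^2$. There
$\tilde\Sigma\ge0$ means $|X|\le X_*$, with
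\be
X_*^2=\frac{3+\tau}{\tau(1+\tau)}\,,
\ee
and $\tilde N$ is largest at $X=X_*$. Hence $\nu\ge\nu_{\rm min}$, where
\be
\nu_{\rm min}=
\begin{cases}
\dfrac{3(1-q)^2}{3+q+8qX_*+q(1+3q)X_*^2}\,, & 0<\tau\le\sqrt2-1\,,\\[4mm]
1-\tau\,, & \sqrt2-1\le\tau\le1\,,\\[1mm]
0\,, & \tau\ge1\,.
\end{cases}
\label{eq:sharp}
\ee

This cannot be improved. For $\tau<1$ the convex set contains the origin,
where $\tilde\Sigma>0$. The maximizer is therefore a limit of directions
with $\sigma>0$, each of which occurs in a stable Minkowski vacuum by
section 3.2. For $\tau>1$ the equality case of (\ref{eq:zero}) has
$\sigma>0$ and $\nu=0$. For $\tau=1$ take $X=0$ and $s\to\infty$. So
$\nu_{\rm min}$ is the infimum of $\nu$ over all superpotentials, for
every arrangement of five--branes.

The sign of $\beta_0$ matters. If $\beta_0<0$, some coefficient $c_m$ with
$m\ne0$ is positive. A goldstino with only $u_m\ne0$ then has $\sigma>0$
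by (\ref{eq:weights}), and $m_{1/2}=0$.

We have therefore found the following:
\begin{itemize}
\item
Stability keeps $|m_{1/2}|/m_{3/2}$ away from zero if and only if
$\beta_0>0$ and $G_N<\frac32G_{\rm min}$. Without five--branes this means
$r<3^{-3/4}\approx0.44$, or $\epsilon\gtrsim0.39$.
\item
In that range the best possible bound is
$|m_{1/2}|^2\ge\frac34\nu_{\rm min}\,m_{3/2}^2$.
\item
At the critical radius the upper and lower bounds meet, and
$|m_{1/2}|\to\frac{\sqrt3}2m_{3/2}$ in every stable Minkowski vacuum.
\end{itemize}
Table 1 evaluates (\ref{eq:sharp}) and (\ref{eq:upper}) at a few points.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccccc}
$r$ & 0.4 & 0.3 & 0.2 & 0.1 & $\to0$\\
$\epsilon$ & 0.43 & 0.54 & 0.67 & 0.82 & $\to1$\\
$G_N/G_{\rm min}$ & 1.42 & 1.25 & 1.13 & 1.05 & $\to1$\\ \hline
$|m_{1/2}|/m_{3/2}\ \ge$ & 0.21 & 0.40 & 0.55 & 0.68 & $\sqrt3/2$\\
$|m_{1/2}|/m_{3/2}\ \le$ & 1.19 & 1.10 & 1.01 & 0.93 & $\sqrt3/2$
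\end{tabular}
\end{center}
\caption{The gaugino mass in a stable Minkowski vacuum. The first two rows
refer to the case without five--branes.}
\end{table}

\subsection{Scalar masses}

Observable matter $C$ enters (\ref{eq:superspace}) through a term
localized at $y=0$, which shortens the first segment by $C^*C$ \cite{CS}.
In (\ref{eq:Omega}) this replaces $x_0$ by $x_0-\beta_0C^*C$, so that
\be
\Omega\to\Omega-x_0^{1/3}C^*C+\dots
\ee
The matter metric $Z$ thus obeys $e^{-K/3}Z\propto x_0^{1/3}$. Let $W$
depend on $C$ only through moduli--independent Yukawa couplings. The
standard formulae \cite{KL} then give
\be
m_0^2=\frac23V-F^a\bar F^b\partial_a\partial_{\bar b}\log(e^{-K/3}Z)
=\frac13|m_{1/2}|^2+\frac23V\,,\qquad A=-m_{1/2}\,.
\ee
These are the relations familiar from dilaton domination \cite{KL}, here
valid for every goldstino direction. They carry the bound over to the
other soft terms. For $V=0$ and $q<1/3$,
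\be
\tfrac14\,\nu_{\rm min}\le\frac{m_0^2}{m_{3/2}^2}\le\tfrac14(1+3q)\,,
\ee
and $m_0\to\frac12m_{3/2}$ at the critical radius.

\subsection{Other sources of supersymmetry breaking}

Suppose that a further sector, with a separate K\"ahler potential and
$R(F,\bar F,F,\bar F)\ge0$, supplies a fraction $\Delta<1$ of $|F|^2$. A
Polonyi field with canonical kinetic term is an example. Stability now
requires the bulk moduli to have
$\sigma_{\rm bulk}/|F_{\rm bulk}|^4\ge\frac23[1-(1-\Delta)^{-2}]$.
By (\ref{eq:key}), either $\nu_{\rm bulk}>1-\tau^2$ or
$(1-\nu_{\rm bulk})^2\le\tau^2[4(1-\Delta)^{-2}-3]$. In both cases
\be
|m_{1/2}|^2\ge\frac14\left[1-\Delta-\tau\sqrt{4-3(1-\Delta)^2}\right]
\big(3m_{3/2}^2+V\big)\,.
\ee
The bound therefore survives a moderate contribution of this kind.

It does not survive unrestricted $F$--terms of matter $Q$ at the hidden
wall. Such matter replaces $x_h$ by $x_h+Q^*Q$. At $Q=0$, with
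$j=|F^Q|^2/x_h$, the calculation of section 3.3 adds
$\frac83w_h(j^2-2j|u_h|^2)$ to $\sigma$. Choosing $j=|u_h|^2$ and all
other $u_a=0$ gives $\sigma=\frac{16}9(|w_h|+w_h^2)|u_h|^4>0$. The
assumption made in section 2.2 is thus needed.

\section{Several K\"ahler moduli}

\subsection{The K\"ahler potential}

We now allow any $h^{1,1}$ and omit five--branes. Suppose that $\beta_i$
is a positive multiple of $d_{ijk}J^jJ^k$ for a K\"ahler class $J$. Write
$Y=\theta J+\eta$ with $\beta_i\eta^i=0$, and $\beta_iY^i=\beta\theta$.
The normalization can be chosen so that
\be
\cN=\theta^3-\tfrac12\theta|\eta|^2+\tfrac13D(\eta,\eta,\eta)\,,
\ee
where $|\eta|^2$ is positive definite by the Hodge index theorem.

We study vacua in which $T^i+T^{i*}\propto J^i$. On these backgrounds the
Calabi--Yau space changes its size along the interval but not its shape,
as in \cite{NOY}. All K\"ahler moduli are allowed to have auxiliary
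fields. The answer will depend on
\be
\delta=1-6\max_{|\eta|=1}|D(\eta,\eta,\cdot)|^2\,.
\ee
This maximum equals that of $D(\eta,\eta,\eta)^2$ \cite{Ban}. So
$\delta>0$ says that $\cN$, as a cubic in $\theta$, has three distinct
real roots for every $\eta\ne0$.

We need $K$ to fourth order in the shape moduli. With $\theta$ as
integration variable, (\ref{eq:superspace}) reads
$\Omega=\int d\theta\,x^{1/3}\cN(1,\eta')^{1/3}$, where
$x=x_0-\beta\theta$. Let $(\lambda,\zeta)$ be the multiple of $(1,\eta')$
for which $\cN(\lambda,\zeta)^2=x$, and define
\be
t=\tfrac13\partial_\lambda\cN=\lambda^2-\tfrac16|\zeta|^2\,,\qquad
p=\partial_\zeta\cN=-\lambda\zeta+D(\zeta,\zeta,\cdot)\,,\qquad
\cV(t,p)=\cN(\lambda,\zeta)^2\,.
\label{eq:tp}
\ee
These are the variables in which the domain wall is solved in
\cite{LOSW}. Euler's identity gives
$d\cV=\cN\,(3\lambda\,dt+\zeta\cdot dp)$. The momentum conjugate to $\eta$
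is $p/3$, so $p$ is constant on the extremal path. Along it
$-\beta\,d\theta=3\lambda\cN dt$, and therefore
\[
d\Omega=\frac{\cN}{\lambda}\,d\theta=-\frac3\beta\,\cV\,dt\,,\qquad
d\eta=\frac\zeta\lambda\,d\theta=-\frac3\beta\,\partial_p\cV\,dt\,.
\]
In terms of the homogeneous function of degree four
\be
P(t_0,t_h,p)=4\int_{t_h}^{t_0}\cV(t,p)\,dt\,,
\ee
we find
\be
\Omega=\frac{3P}{4\beta}\,,\qquad
x_0=\frac14\frac{\partial P}{\partial t_0}\,,\qquad
x_h=-\frac14\frac{\partial P}{\partial t_h}\,,\qquad
\eta\big|_{\rm hidden}=\frac3{4\beta}\frac{\partial P}{\partial p}\,.
\label{eq:dual}
\ee

Substitution of (\ref{eq:tp}) shows that
\be
\cV=t^3-\tfrac12t|p|^2+\tfrac13D(p,p,p)+\frac{E(p)}t+O(p^5)\,,\qquad
E(p)=\tfrac1{12}\left(|p|^4-6|D(p,p,\cdot)|^2\right).
\ee
Up to a factor $-12$, $E$ is the quartic form that governs the unwarped
K\"ahler moduli in \cite{Covi}, restricted to real directions. Integrating,
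\be
P=t_0^4-t_h^4-(t_0^2-t_h^2)|p|^2+\tfrac43(t_0-t_h)D(p,p,p)
+4E(p)\log\frac{t_0}{t_h}+O(p^5)\,.
\label{eq:P}
\ee
The logarithm will dominate near the critical radius.

\subsection{The stability condition}

By (\ref{eq:dual}), after constant rescalings the real parts of the chiral
fields are the first derivatives of $P$, and $3\Omega=3P$ is its Legendre
transform. Put $F=P_2u$. Differentiating the inverse relation between the
two Hessians gives
\begin{align*}
3\Omega_2(F,F)&=P_2(u,u)\,,\qquad 3\Omega_3(F,F,F)=-P_3(u,u,u)\,,\\
3\Omega_4(F,F,\bar F,\bar F)&=-P_4(u,u,\bar u,\bar u)
+P_3(u,u,\cdot)P_2^{-1}P_3(\bar u,\bar u,\cdot)
+2P_3(u,\bar u,\cdot)P_2^{-1}P_3(u,\bar u,\cdot)\,.
\end{align*}
Eqs.\ (\ref{eq:norm}) and (\ref{eq:master}) turn into
\begin{align}
|F|^2&=\frac{3|P_1(u)|^2}{P^2}-\frac{P_2(u,\bar u)}P\,,\\
P\sigma&=2P_3(u,\bar u,\cdot)P_2^{-1}P_3(u,\bar u,\cdot)
-P_4(u,u,\bar u,\bar u)+\frac{|P_2(u,u)|^2}P\,.
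\label{eq:dualsigma}
\end{align}

By scaling we may take $t_0=1$, $t_h=\rho=r^{1/3}$ and $p=0$. Then
$q=\rho^4$ and $P=1-q$. Write $u=(a,b,\xi)$, so that $m_{1/2}=3a$, and
introduce
\[
L=\log\frac1\rho\,,\quad \omega=\frac{1-\rho^2}{1+\rho^2}\,,\quad
v_a=\Re(\bar a\xi)\,,\quad v_b=\Re(\bar b\xi)\,,\quad
c=D(\xi,\bar\xi,\cdot)\,.
\]
The last three are real vectors. From (\ref{eq:P}),
\begin{align*}
P_1(u)&=4(a-\rho^3b)\,,\qquad
P_2={\rm diag}\big(12,\,-12\rho^2,\,-2(1-\rho^2){\bf 1}\big)\,,\\
P_3(u,\bar u,\cdot)&=\Big(24|a|^2-4|\xi|^2,\ -\rho\,(24|b|^2-4|\xi|^2),\
-8\big[v_a-\rho v_b-(1-\rho)c\big]\Big)\,,\\
P_4(u,u,\bar u,\bar u)&=24(|a|^4-|b|^4)-8(|a|^2-|b|^2)|\xi|^2
-16(v_a^2-v_b^2)\\
&\quad+32\,c\cdot(v_a-v_b)+96L\,E(\xi,\xi,\bar\xi,\bar\xi)\,,
\end{align*}
where $E$ also denotes the symmetric four--linear form of $E(p)$. Hence
\be
|F|^2=\frac{48|a-\rho^3b|^2}{(1-q)^2}
+\frac{12(\rho^2|b|^2-|a|^2)+2(1-\rho^2)|\xi|^2}{1-q}\,.
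\label{eq:Fmulti}
\ee
Using $\Re(\bar a^2\,\xi\cdot\xi)=2v_a^2-|a|^2|\xi|^2$ and its analogue
for $b$ in the last term of (\ref{eq:dualsigma}), we also get
\begin{align}
(1-q)\sigma&=72(|a|^4-|b|^4)+\frac{144|a^2-\rho^2b^2|^2}{1-q}
+24\omega(|a|^2+|b|^2)|\xi|^2\nonumber\\
&\quad+4\omega|\xi\cdot\xi|^2-96L\,E(\xi,\xi,\bar\xi,\bar\xi)+\cR\,,
\label{eq:sigmamulti}\\
\cR&=16(v_a^2-v_b^2)-48(1+\omega)v_a^2+48(1-\omega)v_b^2\nonumber\\
&\quad-32\,c\cdot(v_a-v_b)
-\frac{64\,|v_a-\rho v_b-(1-\rho)c|^2}{1-\rho^2}\,.\nonumber
\end{align}
For $\xi=0$ this reduces to (\ref{eq:weights}), with $u_0=3a$ and
$u_h=3b/\rho$.

The remainder $\cR$ is never positive. Maximizing over an arbitrary real
vector $c$, with $\gamma=(1+\rho)/(1-\rho)$, gives
\be
\cR\le-12\left[\gamma|v_a-v_b|^2+4(1+\omega)v_a^2-4(1-\omega)v_b^2\right].
\ee
The $2\times2$ form in brackets has a positive first diagonal entry, and
its determinant is
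\[
8\gamma\omega-16(1-\omega^2)
=\frac{8\left[(1+\rho)^2(1+\rho^2)-8\rho^2\right]}{(1+\rho^2)^2}\ \ge\ 0\,,
\]
because $(1+\rho)^2\ge4\rho$ and $1+\rho^2\ge2\rho$.

For real $p$ we have $E(p)\ge\delta|p|^4/12$. Apply this to
$p=\Re(e^{i\varphi}\xi)$ and average over $\varphi$. The result is
\be
96\,E(\xi,\xi,\bar\xi,\bar\xi)\ge
\tfrac83\,\delta\left(|\xi\cdot\xi|^2+2|\xi|^4\right).
\ee
Since $0\le|\xi\cdot\xi|\le|\xi|^2$, eq.\ (\ref{eq:sigmamulti}) implies
\be
(1-q)\sigma\le72(|a|^4-|b|^4)+\frac{144(|a|^2+\rho^2|b|^2)^2}{1-q}
+24\omega(|a|^2+|b|^2)|\xi|^2-B|\xi|^4\,,
\label{eq:multibound}
\ee
where
\be
B=\min\left(8\delta L-4\omega,\ \tfrac{16}3\delta L\right).
\ee

\subsection{The gaugino mass}

For $a=0$ the right hand side of (\ref{eq:multibound}) is a quadratic form
in $|b|^2$ and $|\xi|^2$. It is negative definite when
\be
B>0\,,\qquad \frac{1-3q}{1-q}\,B>2\omega^2\,.
\label{eq:criterion}
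\ee
Under this condition no stable vacuum with $V\ge0$ has $m_{1/2}=0$. As
$\sigma$ is then strictly negative on a compact set of unit vectors, the
same is true for all sufficiently nearby values of the moduli.

To get an explicit bound, set $a=1$, $k=|b|^2$ and $e=|\xi|^2$. Stability
requires
\be
72(1-k^2)+\frac{144(1+\rho^2k)^2}{1-q}+24\omega(1+k)e-Be^2\ge0\,.
\label{eq:ellipse}
\ee
By (\ref{eq:criterion}) this is an ellipse. Let $k_*$ and $e_*$ be the
largest values of $k$ and $e$ on it; each is the root of a quadratic
equation. From (\ref{eq:Fmulti}),
\be
|m_{1/2}|^2\ge\frac9H\big(3m_{3/2}^2+V\big)\,,\qquad
H=\frac{48(1+\rho^3\sqrt{k_*})^2}{(1-q)^2}
+\frac{12(\rho^2k_*-1)+2(1-\rho^2)e_*}{1-q}\,.
\label{eq:multi}
\ee
The upper bound in (\ref{eq:window}) still holds, since $\xi$ only
increases $|F|^2$. The behaviour near the critical radius is now decided
by $\delta$:

\begin{itemize}
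\item
If $\delta>0$, then $B\to\infty$ as $r\to0$, and (\ref{eq:criterion})
holds for all small $r$. Eq.\ (\ref{eq:ellipse}) gives $k_*\to\sqrt3$ and
$e_*=O(L^{-1/2})$, so that $H\to36$. Every stable Minkowski vacuum again
has $|m_{1/2}|\to\frac{\sqrt3}2m_{3/2}$.

\item
If $\delta<0$, take $a=b=0$ and a real unit vector $\xi$ with
$E(\xi)=\delta/12$. Then $(1-q)\sigma=8|\delta|L+O(1)$, which is positive
for small $r$. By section 3.2 there are stable vacua with $m_{1/2}=0$.

\item
The condition $\delta>0$ cannot be weakened to $\delta\ge0$. For
$\cN=Y^1Y^2Y^3$ we have $D(\eta,\eta,\eta)=\sum_i\eta_i^3$ on
$\sum_i\eta_i=0$, and $E\equiv0$. Take $a=0$ and
$\xi=(1,e^{2\pi i/3},e^{4\pi i/3})/\sqrt3$, for which $c=0$ and
$\xi\cdot\xi=0$. Then
$(1-q)\sigma=16|b|^2(1-3\rho^2)/(1-\rho^2)+O(|b|^4)$. This is positive for
small $b\neq0$ once $\rho^2<1/3$.
\end{itemize}

The limit in the first case is approached only logarithmically, but the
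bound is useful much earlier. Consider the bicubic in
$\mathbb P^2\times\mathbb P^2$ with the standard embedding. Here
$\cN\propto Y^1Y^2(Y^1+Y^2)$ and $\beta_1=\beta_2$, so $J\propto(1,1)$,
$D=0$ and $\delta=1$. Since $L\ge\omega$ we have $B\ge4\omega$, and
(\ref{eq:criterion}) holds for all $q\le1/5$. At $r=1/8$,
\[
\rho=\tfrac12\,,\quad \omega=\tfrac35\,,\quad B=8\log2-\tfrac{12}5\,,\qquad
k_*<3.79\,,\quad e_*<16.6\,,\quad H<111\,.
\]
Thus $|m_{1/2}|>0.49\,m_{3/2}$, compared with the optimal value $0.65$ for
one modulus at the same $r$. We do not claim that (\ref{eq:multi}) is
optimal.

\section{Summary and outlook}

The relation $m_{1/2}\sim m_0\sim m_{3/2}$ was proposed in \cite{NOY} on
the basis of a first--order estimate for one superpotential. We have shown
that, with one K\"ahler modulus and supersymmetry broken by the moduli, it
follows from the stability of the vacuum. The result holds to all orders
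in the warping, for any superpotential and any number of five--branes. It
sets in at $G_N=\frac32G_{\rm min}$, and the optimal constant is
(\ref{eq:sharp}). At the critical radius the spectrum in a Minkowski
vacuum tends to
\be
|m_{1/2}|=|A|=\frac{\sqrt3}2\,m_{3/2}\,,\qquad m_0=\frac12\,m_{3/2}\,.
\ee
With several K\"ahler moduli and constant shape, the limit for $m_{1/2}$
persists when $\delta>0$ and fails when $\delta<0$.

The mechanism differs from that of \cite{NOY}. There the gaugino mass
comes from the correction $\alpha T$ to the gauge kinetic function, and
section 4.1 shows that $F^S$ can cancel it. What forbids the cancellation
is the curvature that the warping gives to the moduli space. This starts
at second order in $\epsilon$ and reverses the sign of the sgoldstino mass
at $\epsilon\approx0.39$.

For model building the bound works in both directions. At strong coupling
one need not know how the radius is fixed in order to know the size of the
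soft terms. Conversely, a model in this regime whose gauginos are much
lighter than the gravitino must violate one of our assumptions. It needs,
for instance, large $F$--terms of wall fields, $D$--terms, or shape moduli
that evade (\ref{eq:criterion}).

Our approximation fails when the hidden volume approaches the
eleven--dimensional Planck volume, so the limit $r\to0$ is a statement
about the effective theory. The bounds at finite $r$ involve only four
derivatives of $K$ at one point. They are therefore stable under
corrections that are small in those derivatives, but we have not computed
the corrections. It also remains to treat backgrounds whose shape changes
strongly along the interval, and to find out which of the allowed
goldstino directions are realized by actual gauge bundles.

\end{document}
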